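\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\newcommand{\pf}{\noindent\textsc{proof}. }
\newcommand{\eop}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Unitary Laurent polynomial matrices in several variables and Givens factorizations}
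\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a matrix of Laurent polynomials in $d$ variables which is unitary on the torus $\TT^d$, or equivalently, a periodic banded unitary matrix on the lattice $\ZZ^d$. For $d=1$ such a matrix is a finite product of Givens transformations and shifts. We solve the corresponding problem for every $d$, allowing the matrix to be bordered by an identity block. The factorization always exists if and only if $d\le5$. In general there is a complete obstruction, which takes every value in the finite group $\bigoplus_{j\ge3}(\ZZ/2^{j-2})^{\binom d{2j}}$. If the factors may have a larger period, or no period at all, then the obstruction reduces to $\ZZ/2^{d/2-2}$ for even $d\ge6$ and disappears for all other $d$. In particular, there is a banded unitary matrix on $\ZZ^6$ which is not a finite product of banded permutations and layers of Givens transformations.
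\end{abstract}

\section{Introduction}

\subsection{Five-diagonal matrices and layers of Givens transformations}

The unitary matrices which occur in the theory of orthogonal polynomials on the unit circle are products of $2\times2$ blocks, and the fast algorithms for these matrices depend on this fact. The best known instance is the five-diagonal (CMV) matrix \cite{AGR,CMV},
\begin{equation}\label{cmv}
\mathcal C=\diag(\Theta_0,\Theta_2,\ldots)\cdot\diag(1,\Theta_1,\Theta_3,\ldots),
\qquad \Theta_k=\mat{\overline{\alpha_k}}{\rho_k}{\rho_k}{-\alpha_k},
\end{equation}
where $|\alpha_k|<1$ and $\rho_k=(1-|\alpha_k|^2)^{1/2}$. Cruz-Barroso and Delvaux \cite{CD} proved that other orderings of the monomials lead to products of the same \emph{Givens transformations} $\Theta_k$, in an order recorded by a `snake'. They also showed that the bandwidth is the length of the longest straight piece of the snake. A banded snake can therefore be cut into finitely many factors like the two in \eqref{cmv}.

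One may ask whether such a factorization is forced by unitarity and bandedness alone. This question makes sense on any lattice. Let a copy of $\CC^m$ be attached to each site of $\ZZ^d$. A matrix acting on $\ell^2(\ZZ^d)\otimes\CC^m$ is \emph{banded} if its nonzero entries connect sites at bounded distance. We call a banded unitary matrix a \emph{layer} if it is a direct sum of blocks of size at most two, for some partition of the basis vectors. The question is then:
\begin{quote}
\emph{Is every banded unitary matrix the product of a banded permutation matrix and finitely many layers?}
\end{quote}
The permutation is needed to account for the bilateral shift. For $d=1$ the answer is yes. This is part of the index theory of Kitaev \cite{Kit} and of Gross, Nesme, Vogts and Werner \cite{GNVW}, where banded unitary matrices are called \emph{quantum walks}; see also Strang \cite{Str} and Cedzich, Geib and Werner \cite{CGW}. These arguments use that a line can be cut at one point, and they do not apply to $d\ge2$.

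\subsection{Paraunitary matrices}

A banded matrix which commutes with the translations of $\ZZ^d$ is described by its \emph{symbol} $U(z)=\sum_n U_{n,0}z^n$, a matrix of Laurent polynomials in $z=(z_1,\ldots,z_d)$. A symbol which is unitary on $\TT^d$ is called \emph{paraunitary}. For instance, the doubly infinite version of \eqref{cmv} with constant coefficients has the symbol
$$
\mat{\overline\alpha}{\rho}{\rho}{-\alpha}\mat z001\mat{-\alpha}{\rho}{\rho}{\overline\alpha}\mat{z^{-1}}001 .
$$
A diagonal matrix of monomials will be called a \emph{delay}. A product of delays and constant unitary matrices will be called \emph{factorable}. The constant factors can of course be split further into Givens transformations.

In one variable every paraunitary matrix is factorable, because one can always split off a factor which lowers the degree. This is the standard way to design orthogonal filter banks \cite{Vai}. In two variables the degree cannot always be lowered \cite{VL}, and the same difficulty arises in multivariate quantum signal processing \cite{Nem}.

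If unitarity is dropped, the problem has a classical solution. By a theorem of Suslin \cite{Sus}, a Laurent polynomial matrix of determinant one and size at least three is a product of \emph{transvections} $I+ae_{ij}$, $i\ne j$, for any number of variables. A matrix of size two is first replaced by $U\oplus1$. We will likewise allow $U$ to be \emph{bordered}, that is, replaced by $U\oplus I$. On the lattice this means adding a fixed number of idle basis vectors to each site.

\subsection{Factorizations in several variables}

We will show that the unitary analogue of Suslin's theorem is true in up to five variables and false from six variables on. The paraunitary matrices modulo the factorable ones form a finite abelian group, whose first values are listed in the first row below. The second row lists what is left of this group if the layers and permutations need not have the period of $U$.
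\begin{center}
\begin{tabular}{l|cccc}
$d$&$\le5$&$6$&$7$&$8$\\\hline
factors with the period of $U$&$0$&$\ZZ/2$&$(\ZZ/2)^7$&$(\ZZ/2)^{28}\oplus\ZZ/4$\\
arbitrary factors&$0$&$\ZZ/2$&$0$&$\ZZ/4$
\end{tabular}
\end{center}

To see what the obstruction looks like, take $d=6$ and $\det U=1$.
\begin{enumerate}
\item Regard $U\oplus I$ as an isometry of the \emph{indefinite} form $I\oplus(-I)$. In this larger group it is a product of elementary matrices.
\item Turn on these elementary factors gradually, with a parameter $s\in[0,1]$. The lower right block stays invertible, and it starts and ends at $I$.
\item This block is thus a map from the seven-dimensional torus to the invertible matrices, and it has an integer winding number. The matrix $U$ is factorable after bordering if and only if this number is even.
\end{enumerate}

\subsection{Contributions and plan of the paper}

Section \ref{secmain} states the main result, Theorem \ref{main}. Section \ref{secobs} shows that the obstruction is well defined. Section \ref{secchains} shows that it is complete and takes all of its values. Section \ref{seclattice} returns to the lattice and answers the question of Section 1.1 for all periodic matrices (Theorem \ref{lattice}).

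Let us describe the relation with earlier work. Loday \cite{Lod} and Read \cite{Read} used algebraic $K$-theory to show that most homotopy invariants of polynomial maps on a torus vanish. Our obstruction is of a different kind, since it is nonzero on matrices which are homotopic to the identity. Freedman and Hastings \cite{FH} treated the many-particle version of the problem in dimension two. Closest in method is Haah's classification of Clifford cellular automata \cite{Haah}, which uses the $L$-theory of Laurent polynomial rings over finite fields. We use $L$-theory as well. It does not apply directly to our problem, because a positive definite form has no isotropic vectors and hence no elementary isometries. The main new step is the passage from the indefinite group back to the definite one in Section \ref{secchains}. To our knowledge the obstruction is also new.

Several tools are borrowed. Lemma \ref{isom} is the technique of linear combinations of unitaries and oblivious amplitude amplification \cite{B14,B15}. The tridiagonal matrix in Proposition \ref{divis} is the Sturm matrix of Barge and Lannes \cite{BL}. The powers of two in Proposition \ref{forms} are those of the twisted signature theorem \cite{Lus}; compare \cite{LNS}. The loop in Lemma \ref{kills} is a Steinberg symbol \cite{Mil}; compare the driven system in \cite{RLBL}. Section \ref{seclattice} uses Kirby's torus trick \cite{Kir}, which Hastings \cite{Has} introduced for lattice systems, and a trace formula of the type found in \cite{Kit}.

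\section{Factorization of paraunitary matrices: main result}\label{secmain}

In this section we set up the group to be computed and state its structure.

\subsection{Factorable matrices}

Put $R=R_d=\CC[z_1^{\pm1},\ldots,z_d^{\pm1}]$. A matrix is called \emph{polynomial} if its entries lie in $R$, and \emph{continuous} if they lie in $C(\TT^d)$. The adjoint $a^*$ is taken pointwise on $\TT^d$, and $\|a\|$ is the maximum of the operator norm there. The units of $R$ are the monomials $\lambda z^n$ with $\lambda\neq0$ and $n\in\ZZ^d$.

We identify $U$ with $U\oplus I$. The paraunitary matrices of all sizes then form a group $\cU$. We denote by $\cF$ the subgroup generated by the delays and the constant unitary matrices.

\begin{lemma}\label{isom}
Let $V$ be a polynomial $m\times k$ matrix with $V^*V=I$. Then there is a matrix in $\cF$ whose first $k$ columns are $V_0=\left[\begin{smallmatrix}V\\0\end{smallmatrix}\right]$.
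\end{lemma}

\pf Write $V=\sum_{i=1}^N z^{n_i}C_i$ with constant $C_i$. Let $\theta=\pi/(4l+2)$ with $l$ a large integer. Then $(\sin\theta)V=X\Delta Y$, where
$$X=\sqrt N\sin\theta\,[C_1\ \cdots\ C_N],\qquad \Delta=\diag(z^{n_i}I_k),\qquad Y=N^{-1/2}[I_k\ \cdots\ I_k]^T.$$
The matrix $Y$ is an isometry, so, padded with zero rows, it forms the first columns of a constant unitary matrix. For large $l$ the matrix $X$ is a contraction, so it is the upper left corner of a constant unitary matrix. Hence some $W\in\cF$ has $(\sin\theta)V$ as its upper left corner.

Let $E$ consist of the first $k$ columns of the identity, and let $\Pi$ be the projection on the first $m$ coordinates. Then $WE=(\sin\theta)V_0+(\cos\theta)V_1$ with $\Pi V_1=0$ and $V_1^*V_1=I$. Put $V(t)=(\sin t)V_0+(\cos t)V_1$ and
$$Q=W(2EE^*-I)W^*(I-2\Pi)\in\cF.$$
We have $QV(t)=(2V(\theta)V(\theta)^*-I)V(-t)=V(t+2\theta)$. Thus $Q^lWE=V(\pi/2)=V_0$.\eop

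\begin{cor}\label{normal}
If $V$ is as above and $C$ is a factorable $k\times k$ matrix, then $I+V(C-I)V^*\in\cF$. The subgroup $\cF$ is normal in $\cU$, and $\cU/\cF$ is abelian.
\end{cor}

\pf If $F$ is given by Lemma \ref{isom}, the matrix in question is $F(C\oplus I)F^*$. Taking $V$ square gives normality. The matrices $U\oplus I$ and $I\oplus U'$ commute, and the latter is conjugate to $U'\oplus I$ by a permutation, which lies in $\cF$. So the quotient is abelian.\eop

We write $\cU/\cF$ additively, and $\overline U$ denotes the class of $U$. We will also need a multivariate Fej\'er--Riesz theorem.

\begin{lemma}\label{sos} (Dritschel \cite{Dri})
A Hermitian polynomial matrix which is positive definite at every point of $\TT^d$ equals $b^*b$ for some rectangular polynomial matrix $b$.
\end{lemma}

\subsection{Loops and $J$-unitary matrices}\label{secloops}

Let $K=K^0(\TT^d)$ be the Grothendieck ring of complex vector bundles on $\TT^d$. It is the even part of the exterior algebra over $\ZZ$ on the classes $\xi_i\in K^1(\TT^d)$ of the functions $z_i$. A basis is given by the products $\xi_A=\prod_{i\in A}\xi_i$, where $A\subset\{1,\ldots,d\}$ has even cardinality. Define the subgroup
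\begin{equation}\label{Lambda}
\Lambda=\bigoplus_{|A|\le2}\ZZ\,\xi_A\ \oplus\ \bigoplus_{|A|\ge4}2^{|A|/2-2}\,\ZZ\,\xi_A .
\end{equation}
Note that $K/\Lambda$ is finite.

By Bott periodicity \cite{Ati}, each loop $a=(a_s)_{0\le s\le1}$ of invertible continuous matrices has a class $[a]\in K$, with the following properties.
\begin{itemize}
\item[K1.] The class is invariant under homotopy and bordering. It is additive under pointwise products, concatenation and direct sums.
\item[K2.] The scalar loop $e^{2\pi is}$ has class $1$. If $\cV$ is a vector bundle, then $a\otimes 1_{\cV}$, extended by the identity on a complementary bundle, has class $[a][\cV]$.
\item[K3.] If $k\ge d+2$, then $a\mapsto[a]$ is a bijection from the homotopy classes of loops of unitary $k\times k$ matrices based at $I$ onto $K$.
\end{itemize}

Put $J=I_m\oplus(-I_k)$, and let $G_{m,k}$ be the group of continuous matrices $g$ with $g^*Jg=J$. We refer to the first $m$ coordinates as positive, and we enlarge $m$ or $k$ by bordering. The two diagonal blocks of $g$ are denoted by $g^+$ and $g^-$. They are invertible, with inverses of norm at most one. In the polar decomposition $g=up$, the factor $u$ is block diagonal and all real powers of $p$ lie in $G_{m,k}$. So every loop in $G_{m,k}$ is homotopic to a block diagonal one. For loops $g,g'$ based at $I$ this gives
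\begin{equation}\label{add}
[g]=[g^+]+[g^-],\qquad [(gg')^-]=[g^-]+[g'^-].
\end{equation}

For $m=k$ we will use a second set of coordinates. Put
$$C=\frac1{\sqrt2}\mat I{iI}I{-iI},\qquad \hat g=C^*gC,\qquad \Omega=\mat0I{-I}0 .$$
Since $C^*JC=i\Omega$, we have $g\in G_{k,k}$ if and only if $\hat g^*\Omega\hat g=\Omega$. For Hermitian $q$ and invertible $a$, define $E_\pm(q),H(a)\in G_{k,k}$ by
$$\hat E_+(q)=\mat Iq0I,\qquad \hat E_-(q)=\mat I0qI,\qquad \hat H(a)=\mat a00{(a^*)^{-1}}.$$
The matrices $E_\pm(q)$ with polynomial $q$ are called \emph{elementary}. An \emph{elementary path} is a finite pointwise product of paths $s\mapsto E_\pm(sq)$, $0\le s\le1$, with polynomial $q$.

Finally, let $\cP$ be the set of paths $g=(g_s)$, in any $G_{m,k}$, such that $g_0=I$ and $g_1$ is polynomial with determinant one. It is a group under pointwise multiplication, and the elementary paths form a subgroup. Homotopies of paths always keep the endpoints fixed.

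\subsection{The main result}

\begin{theorem}\label{main}
Let $U\in\cU$ have determinant one. Then, after bordering, there is an elementary path $\eta$ with $\eta_1=U\oplus I$, and
$$\nu(U):=[\eta^-]\bmod\Lambda$$
depends only on $U$. For general $U\in\cU$ put $\nu(U)=\nu(U\oplus(\det U)^{-1})$. Then $\nu$ induces an isomorphism
$$\cU/\cF\ \cong\ K/\Lambda\ \cong\ \bigoplus_{j=3}^{\lfloor d/2\rfloor}\big(\ZZ/2^{j-2}\big)^{\binom d{2j}}.$$
\end{theorem}

The proof is given in the next two sections. The following special cases are immediate.

\begin{cor}
For $d\le5$, every paraunitary matrix is factorable after bordering. For $d\ge6$ this is false, but the direct sum of $2^{\lfloor d/2\rfloor-2}$ copies of any paraunitary matrix is factorable after bordering.
\end{cor}

\section{Construction of the obstruction}\label{secobs}

This section shows that $\nu$ is a well defined homomorphism which vanishes on $\cF$. We begin by recalling what is needed from algebra.

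\subsection{Some results from algebraic $K$- and $L$-theory}

We refer to \cite{Mil} for the groups $K_0$, $K_1$ and $K_2$ of a ring.

\begin{theorem}\label{BHS} (Bass, Heller and Swan \cite{BHS}, Quillen \cite{Qui})
We have $K_0(R)=\ZZ$. A polynomial matrix of determinant one is, after bordering, a product of transvections. The group $K_2(R)$ is generated by the images of the groups $K_2(R')$, where $R'$ runs over the Laurent polynomial rings in at most two of the variables.
\end{theorem}

These statements follow by induction from $K_n(R[z^{\pm1}])=K_n(R)\oplus K_{n-1}(R)$.

Next, let $\mathcal A$ be a commutative complex algebra with involution. Let $L_n(\mathcal A)$, $n\in\ZZ/4$, be its $L$-groups, defined with free modules \cite{Wall,Ran80}. We use two of them explicitly.
\begin{itemize}
\item $L_0(\mathcal A)$ is the Witt group of Hermitian matrices which are invertible over $\mathcal A$.
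\item $L_3(\mathcal A)$ is the group of all matrices over $\mathcal A$ with $\hat g^*\Omega\hat g=\Omega$, up to bordering, modulo the subgroup generated by the $\hat E_\pm(q)$ and the $\hat H(a)$. This subgroup contains all commutators.
\end{itemize}
The products in \cite[\S8]{Ran80} make $L_*(\mathcal A)$ a graded ring, naturally in $\mathcal A$. On $L_0$ the product is the tensor product. The odd $L$-groups of $\CC$ vanish, $L_0(\CC)=\ZZ$, and $L_2(\CC)$ is generated by the invertible class $\iota$ of the skew-Hermitian matrix $[\,i\,]$.

\begin{theorem}\label{NR} (Novikov \cite{Nov}, Ranicki \cite{Ran73,Ran92})
There are classes $\sigma_i\in L_1(\CC[z_i^{\pm1}])$ such that $L_*(R)$ is a free $L_*(\CC)$-module with basis $\prod_{i\in A}\sigma_i$, $A\subset\{1,\ldots,d\}$.
\end{theorem}

This is the splitting $L_n(\mathcal A[z^{\pm1}])=L_n(\mathcal A)\oplus\sigma L^p_{n-1}(\mathcal A)$ applied $d$ times, where $\sigma$ is the symmetric signature of the circle. The projective groups $L^p$ agree with the free ones here because $K_0(R)=\ZZ$.

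\subsection{Hermitian matrices with polynomial inverse}

For an invertible continuous Hermitian matrix $S$ of size $n$, let $\cV_\pm(S)$ be its positive and negative eigenbundles. Put
\begin{equation}\label{sig}
\sig S=[\cV_+(S)]-[\cV_-(S)]=n-2[\cV_-(S)].
\end{equation}
This defines a ring homomorphism $L_0(C(\TT^d))\to K$.

\begin{example}\label{exh}
\rm Write $z_j=e^{i\theta_j}$ and consider
$$h(z_1,z_2)=\mat{\sin\theta_1}{c}{\overline c}{\sin\theta_2},\qquad c=\tfrac12(1+z_1+z_2-z_1z_2).$$
We have $|c|^2=1+\sin\theta_1\sin\theta_2$, so $\det h=-1$. The positive eigenline of $h$ is the first coordinate axis only at $(z_1,z_2)=(i,-i)$. At this point the derivatives of $c$ with respect to $\theta_1$ and $\theta_2$ are $-(1+i)/2$ and $(1-i)/2$, which are independent over $\RR$. So $\cV_+(h)$ has Chern number $\pm1$, and $\sig h=\pm2\xi_1\xi_2$.
\end{example}

For $A=\{i_1<\cdots<i_{2j}\}$ put $h_A=h(z_{i_1},z_{i_2})\otimes\cdots\otimes h(z_{i_{2j-1}},z_{i_{2j}})$, with $h_\emptyset=1$. This matrix has size $2^{|A|/2}$, and
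\begin{equation}\label{sighA}
\sig h_A=\pm2^{|A|/2}\xi_A .
\end{equation}

\begin{prop}\label{forms}
(a) The map $\sig:L_0(R)\to K$ is injective, and its image is spanned by the classes $2^{|A|/2}\xi_A$.

(b) If $g\in\cP$, then $g_1$ is, after bordering, a product of elementary matrices.
\end{prop}

\pf (a) By Theorem \ref{NR}, the group $L_0(\CC[z_i^{\pm1},z_j^{\pm1}])$ has the basis $1$, $\tau_{ij}=\iota\sigma_i\sigma_j$. The coefficient of $\xi_i\xi_j$ in $\sig\tau_{ij}$ is even by \eqref{sig}. Example \ref{exh} therefore forces $h(z_i,z_j)=\pm\tau_{ij}$ plus an integer. By Theorem \ref{NR} again, a basis of $L_0(R)$ is given by the products $\tau_{i_1i_2}\cdots\tau_{i_{2j-1}i_{2j}}$ with increasing indices. The $h_A$ are obtained from these by a triangular substitution with diagonal entries $\pm1$, so they form a basis too. Now use \eqref{sighA}.

(b) We may assume $m=k$. Let $x\in L_3(R)$ be the class of $\hat g_1$. The matrix $g_1$ is a product of elements of $G_{k,k}$ close to $I$. If such an element has $\left[\begin{smallmatrix}a&b\\c&*\end{smallmatrix}\right]$ as its matrix in the second coordinates, it equals $E_-(ca^{-1})H(a)E_+(a^{-1}b)$. So $x$ vanishes in $L_3(C(\TT^d))$. By naturality, $\sigma_{d+1}x\in L_0(R_{d+1})$ vanishes in $L_0(C(\TT^{d+1}))$. Part (a) gives $\sigma_{d+1}x=0$, and Theorem \ref{NR} gives $x=0$.

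Conjugation by $H(a)$, with $a$ invertible over $R$, preserves the set of elementary matrices. Hence, after bordering, $g_1$ is a product of elementary matrices and a single $H(a)$. Write $\det a=\lambda z^n$. Then $1=\det g_1=(\lambda/\overline\lambda)z^{2n}$, so $n=0$ and $\lambda$ is real. By Theorem \ref{BHS}, the matrix $a$ is, after bordering, a product of $\diag(\lambda,1,\ldots,1)$ and transvections. Split the parameter of each transvection into its real and imaginary parts, and note that
$$\mat1{\omega y}01=\mat0\omega{\overline\omega}0\mat0\omega{\overline\omega}y,\qquad y=y^*,\quad\omega\in\{1,i\}.$$
Thus $a$ is a product of Hermitian matrices $b$ which are invertible over $R$. For such $b$ we have $H(b)=w(b)w(-I)$, where $w(b)=E_+(b)E_-(-b^{-1})E_+(b)$.\eop

\subsection{Closed elementary paths}

\begin{prop}\label{divis}
If $\eta$ is an elementary path with $\eta_1=I$, then $[\eta^-]\in\Lambda$.
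\end{prop}

\pf Put $x_\pm=[\eta^\pm]$. We consider the sum and the difference of these classes separately.

The loop $\hat\eta$ is a pointwise product of paths $I+sae_{ij}$ with $a\in R$. Such paths satisfy the Steinberg relations up to homotopy. They therefore define a homomorphism $K_2(R)\to K$ (cf.\ \cite[\S7]{Mil}), whose image contains $[\hat\eta]=x_++x_-$. By Theorem \ref{BHS}, this image is generated by classes of loops which depend on at most two variables. Hence
\begin{equation}\label{sum}
\text{the coefficient of $\xi_A$ in $x_++x_-$ is zero for $|A|\ge4$.}
\end{equation}

For the difference, put $T(q)=\left[\begin{smallmatrix}q&-I\\I&0\end{smallmatrix}\right]$. Since $\hat E_+(q)=T(q)T(0)^3$ and $\hat E_-(q)=T(0)^3T(-q)$, we can write
$$\hat\eta_s=T(sq_N)\cdots T(sq_1)$$
with Hermitian polynomial $q_j$. The first block column of $\hat\eta_s$ consists of $P_N$ and $P_{N-1}$, where
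$$P_{-1}=0,\qquad P_0=I,\qquad P_j=sq_jP_{j-1}-P_{j-2}.$$
Consider $Z(s,t)=P_N+itP_{N-1}$ on the rectangle $[0,1]\times[-1,1]$. It equals $I$ for $s=0$ and $s=1$. For $t=1$ it is the sum of the two upper blocks of $\eta_s$, and for $t=-1$ it is the sum of the two lower blocks. These sums are invertible for every $g\in G_{k,k}$, since $gJg^*=J$. Deforming $\eta$ to a block diagonal loop, we see that $[Z(\cdot,\pm1)]=x_\pm$. So the class of $Z$ along the boundary of the rectangle is $\pm(x_+-x_-)$.

Now introduce the block tridiagonal matrix
$$M(s,t)=\begin{bmatrix}sq_1&-I&&\\-I&sq_2&\ddots&\\&\ddots&\ddots&-I\\&&-I&sq_N+itI\end{bmatrix}.$$
Let $Y$ be the identity matrix with its first block column replaced by $P_0,\ldots,P_{N-1}$. The recurrence gives
$$MY=\mat0BZ*,$$
where $B$ is block triangular with diagonal blocks $-I$. The matrices $Y$ and $B$ are invertible on the whole rectangle. Therefore $M$ and $Z$ have the same class along the boundary. Moreover $\det M=\pm\det Z$. In particular, the Hermitian matrices $S_s=M(s,0)$ are invertible over $R$ for $s=0,1$, and $S_0$ is constant.

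Deform $M$ linearly to $S_s+itI$. This preserves invertibility on the boundary, because the imaginary part becomes definite whenever $t\ne0$. For the same reason we may replace $S_s$ by the broken line from $S_0$ through $I$ to $S_1$. The boundary loop is then the difference of the boundary loops of
$$(1-s)I+sS_j+itI,\qquad j=0,1.$$
On $\cV_+(S_j)$ this matrix is invertible on the whole rectangle. On $\cV_-(S_j)$ the loop deforms to the scalar loop $1-2s+it$, which winds once around the origin. By K2,
$$x_+-x_-=\pm\big([\cV_-(S_1)]-[\cV_-(S_0)]\big).$$
The last term is an integer. Combining this with \eqref{sig} and \eqref{sum}, we find that for $|A|\ge4$ the coefficients of $\xi_A$ in $4x_-$ and in $\sig S_1$ agree up to sign. The latter is divisible by $2^{|A|/2}$ by Proposition \ref{forms}(a). Hence $x_-\in\Lambda$.\eop

\subsection{The homomorphism $\nu$}\label{secnu}

Let $g\in\cP$. By Proposition \ref{forms}(b) there is an elementary path $\eta$ with the same endpoint. Define
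$$\psi(g)=[(g\eta^{-1})^-]\bmod\Lambda .$$
By \eqref{add} and Proposition \ref{divis}, this does not depend on $\eta$. It is invariant under homotopy and vanishes on elementary paths. It is also a homomorphism $\cP\to K/\Lambda$, because
$$gg'(\eta\eta')^{-1}=g\,(g'\eta'^{-1})\,g^{-1}\cdot g\eta^{-1},$$
and conjugation by a path starting at $I$ does not change the homotopy class of a loop.

\begin{prop}\label{nuwell}
The map $\nu$ in Theorem \ref{main} is a well defined homomorphism $\cU\to K/\Lambda$ which vanishes on $\cF$. If $g\in\cP$ ends at $U\oplus I$, then
\begin{equation}\label{nupsi}
[g^-]=\nu(U)+\psi(g)\quad\text{in }K/\Lambda .
\end{equation}
\end{prop}

\pf Let $\det U=1$. After bordering, $U$ is a product of transvections. So it can be joined to $I$ by invertible continuous matrices, and hence by a path $u$ of unitary ones. Proposition \ref{forms}(b), applied to $u\oplus I$, gives an elementary path $\eta$ ending at $U\oplus I$.

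Any $g\in\cP$ with this endpoint is homotopic to the loop $g\eta^{-1}$ followed by $\eta$. Thus $[g^-]=\psi(g)+[\eta^-]$ in $K/\Lambda$. The choice $g=u\oplus I$ gives $[\eta^-]=-\psi(u\oplus I)$. This shows that $\nu$ is well defined and additive on matrices of determinant one, and it proves \eqref{nupsi}.

For general $U$, moving the extra entry $(\det U)^{-1}$ to another idle position is a conjugation by a constant unitary matrix of determinant one. So $\nu$ is a well defined homomorphism on $\cU$. A constant unitary matrix is an $n$th power for every $n$, and $K/\Lambda$ is finite. Hence $\nu$ vanishes on the constants and on their conjugates. Finally,
$$\mat{z^n}00{z^{-n}}=\mat0{z^n}{z^{-n}}0\mat0110$$
is a product of two such conjugates. So $\nu$ vanishes on the $1\times1$ matrix $z^n$, and therefore on all delays.\eop

\section{From loops to factorizations}\label{secchains}

In this section we construct the inverse of $\nu$. The idea is to carry the negative coordinate block around a loop by hyperbolic rotations with constant angles. When the block has returned, a paraunitary matrix is left on the positive coordinates.

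Throughout, $k\ge3\cdot2^d$ is fixed, while $m$ is enlarged whenever this is convenient.

\subsection{Frames and chains}

For a matrix $v$ with $m+k$ rows, put $v^\dagger=v^*J$. A \emph{frame} is a continuous $(m+k)\times k$ matrix with $v^\dagger v=-I$. When $m$ is enlarged, frames are padded with zero rows. The standard frame is $e=\left[\begin{smallmatrix}0\\I\end{smallmatrix}\right]$. The polynomial elements of $G_{m,k}$ which fix $e$ are the matrices $U\oplus I$ with $U\in\cU$, and we identify them with $U$.

If $x^\dagger x$ is negative definite, then $x$ can be \emph{normalized} to the frame $x(-x^\dagger x)^{-1/2}$. This has two consequences. First, sufficiently close paths of frames with the same endpoints are homotopic, by normalizing the linear interpolation. Second, by shrinking the upper block to zero and normalizing, the space of frames deforms onto the frames $\left[\begin{smallmatrix}0\\u\end{smallmatrix}\right]$ with $u$ unitary. By K3, loops of frames based at $e$ are therefore classified up to homotopy by the class in $K$ of their lower block. We call this the \emph{class} of the loop.

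Two polynomial frames $v,w$ are called \emph{adjacent} if $v^\dagger w=-cI$ for a constant $c>0$. In that case $w-cv$ is $J$-orthogonal to $v$, and $(w-cv)^\dagger(w-cv)=(c^2-1)I$. The form is positive definite on the $J$-orthogonal complement of $v$. So either $w=v$, or
$$w=(\cosh\alpha)v+(\sinh\alpha)p,\qquad \alpha>0,\quad p^\dagger p=I,\quad v^\dagger p=0,$$
with $p$ polynomial. The matrices
\begin{equation}\label{boost}
B_t=I+(\cosh t-1)(pp^\dagger-vv^\dagger)+(\sinh t)(vp^\dagger-pv^\dagger)
\end{equation}
form a one-parameter group of polynomial elements of $G_{m,k}$ with determinant one. We put $B(v,w)=B_\alpha$ and $B(v,v)=I$. Then $B(v,w)v=w$ and $B(w,v)=B(v,w)^{-1}$. For polynomial $g\in G_{m,k}$ we have
\begin{equation}\label{equiv}
B(gv,gw)=gB(v,w)g^{-1}.
\end{equation}
The \emph{arc} $B_tv$, $0\le t\le\alpha$, is the normalization of the segment from $v$ to $w$. Its points are pairwise adjacent polynomial frames.

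Let $\cX$ be the simplicial complex whose simplices are the finite sets of pairwise adjacent polynomial frames. A \emph{chain} is an edge path $\gamma=(v_0,\ldots,v_n)$ in $\cX$, with repetitions allowed. We put
$$B_\gamma=B(v_{n-1},v_n)\cdots B(v_0,v_1).$$
Two chains are \emph{equivalent} if they are homotopic in $\cX$. This means that they are related by inserting or deleting repetitions, and by replacing $(v,w,x)$ with $(v,x)$, or conversely, when $v,w,x$ are pairwise adjacent. A chain also \emph{traces} a path of frames, made up of its arcs.

\begin{lemma}\label{triangle}
If $\gamma$ and $\gamma'$ are equivalent chains starting at $e$, then $B_\gamma^{-1}B_{\gamma'}\in\cF$.
\end{lemma}

\pf It suffices to consider one replacement of $(v,x)$ with $(v,w,x)$. Then $B_\gamma^{-1}B_{\gamma'}=g^{-1}Qg$, where $Q=B(v,x)^{-1}B(w,x)B(v,w)$ and $g$ is the product along the part of the chain from $e$ to $v$. By \eqref{equiv} we may assume $v=e$ and $g=I$.

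Let $\mathcal W$ be the span of the three matrices $e,w,x$ over $\RR$. For $y,y'\in\mathcal W$, the product $y^\dagger y'$ is a real multiple of $I$. The Gram--Schmidt process gives a basis $e,p_1,\ldots,p_r$ of $\mathcal W$ with $e^\dagger p_i=0$ and $p_i^\dagger p_j=\delta_{ij}I$. Thus $P=[p_1\ \cdots\ p_r]$ is a polynomial isometry supported on the positive coordinates. By \eqref{boost}, each factor of $Q$ maps $\mathcal W$ onto itself and fixes all vectors which are $J$-orthogonal to $\mathcal W$. Since also $Qe=e$, we get
$$Q=I+P(O\otimes I_k-I)P^*$$
with $O$ a constant orthogonal matrix. Now apply Corollary \ref{normal}.\eop

\subsection{Approximation of paths by chains}

Adjacency is an exact algebraic condition. The next lemma shows that it can always be met by adding coordinates.

\begin{lemma}\label{cone}
(a) Every frame is a uniform limit of polynomial frames.

(b) Let $v_1,\ldots,v_n$ be polynomial frames with $\|v_i\|\le M$ and $\|v_i-v_1\|\le\varepsilon$, where $\varepsilon>0$ is small in terms of $M$ and $n$. Then there are polynomial frames $v_1',\ldots,v_n',w$ at distance $O(\sqrt\varepsilon)$ from $v_1$ with the following properties. Each $v_i'$ is adjacent to $v_i$ and to $w$. If $v_i,v_j$ are adjacent, then $v_i,v_j,v_i',v_j'$ are pairwise adjacent. The implied constant depends only on $M$ and $n$.
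\end{lemma}

\pf We use the following remark twice. Let $x$ be polynomial, and suppose that $-x^\dagger x-I$ is positive definite with norm $O(\varepsilon)$. Write it as $b^*b$ by Lemma \ref{sos}, and append $b$ to $x$ in new positive coordinates. The result is a polynomial frame at distance $O(\sqrt\varepsilon)$ from $x$.

(a) Apply the remark to a sufficiently good polynomial approximation of $(1+\varepsilon)v$.

(b) Add $n$ blocks of $k$ new positive coordinates, and let $f_1,\ldots,f_n$ be the corresponding blocks of columns of the identity. Put $a=\sqrt{1+\varepsilon}$ and
$$v_i'=av_i+\sqrt\varepsilon\,f_i .$$
These are frames. We have $v_i'^\dagger v_j=a\,v_i^\dagger v_j$ for all $i,j$, and $v_i'^\dagger v_j'=a^2v_i^\dagger v_j$ for $i\ne j$. This gives all adjacencies which do not involve $w$. Next, put
$$r_i=v_i^\dagger v_1+I,\qquad w_0=v_1-\frac a{\sqrt\varepsilon}\sum_{i=1}^nf_ir_i .$$
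Then $\|r_i\|\le M\varepsilon$, and
$$v_i'^\dagger w_0=-aI,\qquad -w_0^\dagger w_0=I-\frac{a^2}\varepsilon\sum_ir_i^*r_i=I+O(\varepsilon).$$
The remark applies to $x=cw_0$ for a suitable constant $c=1+O(\varepsilon)$. The resulting frame $w$ satisfies $v_i'^\dagger w=-acI$.\eop

\begin{prop}\label{approx}
(a) Every path of frames with polynomial endpoints is homotopic to a path traced by a chain.

(b) Chains which trace homotopic paths are equivalent.
\end{prop}

\pf Lemma \ref{cone}(b) has two consequences for frames of bounded norm.
\begin{itemize}
\item[(i)] Polynomial frames $v_1,v_2$ at a small distance $\varepsilon$ are joined by the chain $(v_1,v_1',w,v_2',v_2)$, which has diameter $O(\sqrt\varepsilon)$.
\item[(ii)] A closed chain with at most $12$ edges and sufficiently small diameter is contractible in $\cX$. Indeed, it is homotopic to the chain of the $v_i'$, which lies in a cone with vertex $w$.
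\end{itemize}

For (a), subdivide the path finely. Approximate the interior division points by polynomial frames, and join consecutive points by (i). The path so obtained is uniformly close to the given one.

For (b), it suffices to contract in $\cX$ a closed chain whose path extends to a continuous map from a disk to the frames. Triangulate the disk finely, keeping the vertices of the chain as boundary vertices. The other boundary vertices lie on arcs, so inserting them gives an equivalent chain. Approximate the frames at the interior vertices by polynomial frames, and replace each interior edge with a chain as in (i). The boundary of each triangle is now a closed chain to which (ii) applies. So the given chain bounds a disk in $\cX$.\eop

Given $x\in K$, choose a closed chain $\gamma$ at $e$ which traces a loop of class $x$, and put
$$\hol(x)=\overline{B_\gamma}.$$
By Proposition \ref{approx} and Lemma \ref{triangle}, this is a well defined homomorphism $K\to\cU/\cF$.

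Similarly, let $\cP_k\subset\cP$ consist of the paths in the groups $G_{m,k}$ with our fixed $k$. For $g\in\cP_k$, choose a chain $\gamma$ whose path is homotopic to $s\mapsto g_se$. Then $B_\gamma^{-1}g_1$ fixes $e$, and we put
$$\varphi(g)=\overline{B_\gamma^{-1}g_1}\in\cU/\cF .$$
This depends only on the homotopy class of $g$. By the definitions,
\begin{equation}\label{phihol}
\varphi(g)=\overline U-\hol([g^-])\qquad\text{if }g_1=U\oplus I .
\end{equation}

\begin{lemma}\label{phi}
The map $\varphi$ is a homomorphism, and it vanishes on elementary paths.
\end{lemma}

\pf Let $\gamma,\gamma'$ be chains for $g,g'$. The path $g_sg_s'e$ is homotopic to $g_se$ followed by $g_1g_s'e$. So $\gamma$ followed by $g_1\gamma'$ is a chain for $gg'$. By \eqref{equiv}, the product along this chain is $B=g_1B_{\gamma'}g_1^{-1}B_\gamma$. Hence $B^{-1}g_1g_1'=(B_\gamma^{-1}g_1)(B_{\gamma'}^{-1}g_1')$, which proves the first claim.

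Let $\eta_s=E_\pm(sq)$. Then $\eta_s^2=H(2^{\pm1/2})\eta_sH(2^{\pm1/2})^{-1}$. This is homotopic to the conjugate of $\eta$ by the path $H(2^{\pm s/2})$, which belongs to $\cP_k$. Since $\cU/\cF$ is abelian, we get $2\varphi(\eta)=\varphi(\eta)$.\eop

\subsection{Proof of Theorem \ref{main}}

It remains to show that the divisibility in Proposition \ref{divis} is the only restriction.

\begin{lemma}\label{kills}
The homomorphism $\hol$ vanishes on $\Lambda$.
\end{lemma}

\pf By Proposition \ref{approx} with $d=0$, the class $1$ is traced by a chain of constant frames. So $\hol(1)=0$. By \eqref{phihol} and Lemma \ref{phi}, we also have $\hol([g^-])=0$ for every loop $g$ which is a commutator in $\cP_k$. We now construct such loops.

For $|\zeta|\le1$ consider the Givens transformation
$$\Theta(\zeta)=\mat\zeta\rho{-\rho}{\overline\zeta},\qquad\rho=\sqrt{1-|\zeta|^2}.$$
Fix $i\ne j$. On $\CC^3$, let $a_s$ act as $\Theta(1-s+sz_i)$ in coordinates $1,2$, and let $b_s$ act as $\Theta(1-s+sz_j)$ in coordinates $1,3$. These paths start at $I$ and end at diagonal polynomial matrices of determinant one. So $u=aba^{-1}b^{-1}$ is a loop.

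This loop is homotopic to $a_1b_sa_1^{-1}b_s^{-1}$, and hence to the path $a_1b_sa_1^{-1}$ followed by the reverse of $b$. Both pieces lie in the copy of $SU(2)$ acting in coordinates $1,3$. The first piece is
$$\mat\zeta{z_i\rho}{-\overline{z_i}\rho}{\overline\zeta},\qquad\zeta=1-s+sz_j .$$
As $(s,z_i,z_j)$ varies, it covers a generic point of $SU(2)$ exactly once. The second piece has a two-dimensional image. So the loop has degree $\pm1$ as a map from the $3$-torus to $SU(2)$, and therefore $[u]=\pm\xi_i\xi_j$.

Now let $S$ be a Hermitian matrix which is invertible over $R$. Put $S'=I_3\otimes S$ and
$$X=\frac12\mat{S'+I}{S'-I}{S'-I}{S'+I}.$$
Then $X^*JX=S'\oplus(-S')$, and in particular $X$ is invertible over $R$. The map $y\mapsto X((y\otimes I)\oplus I)X^{-1}$ sends $a$ and $b$ to elements of $\cP$. It sends $u$ to their commutator, which we call $g$.

The loop $g$ preserves the negative subbundle $X\big((\CC^3\otimes\cV_-(S))\oplus(\CC^3\otimes\cV_+(S))\big)$ and its $J$-orthogonal complement. This subbundle is the graph of a strict contraction. It is therefore carried to the range of $e$ by a continuous $J$-unitary matrix which is positive definite, and hence connected to $I$. So $[g^-]$ is the class of the restriction of $g$ to this subbundle. By K2,
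$$[g^-]=\pm\xi_i\xi_j\,[\cV_-(S)].$$

The choice $S=-1$ gives $\hol(\xi_i\xi_j)=0$. If $|A|\ge4$, take $i,j\in A$ and $S=h_{A\setminus\{i,j\}}$. Then \eqref{sig} and \eqref{sighA} give
$$[g^-]=\pm2^{|A|/2-2}(\xi_i\xi_j\pm\xi_A).$$
In all cases $S'$ has size at most $k$, so after bordering these loops are commutators in $\cP_k$. Together with $1$, the classes obtained generate $\Lambda$.\eop

\noindent\textsc{proof of theorem \ref{main}}. By Proposition \ref{nuwell}, the map $\nu$ induces a homomorphism $\cU/\cF\to K/\Lambda$.

Suppose that $\nu(U)=0$. We may assume $\det U=1$, since the $1\times1$ matrix $\det U$ is factorable. Take $k$ so large that some elementary path $\eta$ in $G_{k,k}$ ends at $U\oplus I$. Then $[\eta^-]\in\Lambda$. By \eqref{phihol} and Lemmas \ref{phi} and \ref{kills},
$$\overline U=\varphi(\eta)+\hol([\eta^-])=0 .$$
This proves injectivity.

Now let $x\in K$, and choose a closed chain $\gamma$ at $e$ which traces a loop of class $x$. Then $B_\gamma=U\oplus I$ with $U\in\cU$ and $\det U=1$. Performing the rotations \eqref{boost} one after another gives a path $g\in\cP$ from $I$ to $U\oplus I$ such that $g_se$ is the loop traced by $\gamma$. Thus $[g^-]=x$. The path $g$ is homotopic to a pointwise product of paths $s\mapsto B_{s\alpha}$. Each of these is an $n$th power in $\cP$ for every $n$, and $K/\Lambda$ is finite, so $\psi(g)=0$. By \eqref{nupsi} we get $\nu(U)=x\bmod\Lambda$. This proves surjectivity.\eop

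\section{Connection with banded matrices on the lattice}\label{seclattice}

In this section we apply Theorem \ref{main} to the question of Section 1.1. A banded matrix is called \emph{periodic} if it commutes with the translations in $N\ZZ^d$ for some $N$. After grouping the sites into cubes of side $N$, it has a symbol.

A constant unitary symbol corresponds to a product of periodic layers, and a delay corresponds to a banded permutation. Conversely, a periodic banded permutation has a factorable symbol. So does a periodic layer. Indeed, its nondiagonal blocks are disjoint, so none of them joins two translates of the same basis vector. Its symbol is therefore conjugate by a delay to a constant matrix.

\subsection{Enlarging the period}

For a matrix of period one with symbol $a$, let $a^{(N)}$ be its symbol with respect to the period $N$.

\begin{lemma}\label{block}
The coefficient of $\xi_A$ in $\nu(U^{(N)})$ is $N^{d-|A|}$ times its coefficient in $\nu(U)$.
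\end{lemma}

\pf We may assume $\det U=1$. The map $a\mapsto a^{(N)}$ respects products and adjoints. So it takes an elementary path $\eta$ for $U$ to an elementary path for $U^{(N)}$. Put $D=\eta^-$. By the discrete Fourier transform, $D^{(N)}(z_1^N,\ldots,z_d^N)$ is conjugate, by a matrix independent of $s$, to the direct sum of the loops $D(\omega_1z_1,\ldots,\omega_dz_d)$ with $\omega_i^N=1$. This direct sum has class $N^d[D]$. On the other hand, the substitution $z_i\mapsto z_i^N$ multiplies $\xi_A$ by $N^{|A|}$. The claim follows because $K$ is torsion free.\eop

For even $d\ge6$, let $\nu_{\rm top}(U)\in\ZZ/2^{d/2-2}$ be the coefficient of $\xi_1\cdots\xi_d$ in $\nu(U)$. By Lemma \ref{block} it does not depend on the period used, and by Theorem \ref{main} it takes every value. For all other $d$, put $\nu_{\rm top}(U)=0$.

\subsection{Factors which need not be periodic}

\begin{theorem}\label{lattice}
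For a periodic banded unitary matrix $U$ on $\ZZ^d$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\nu_{\rm top}(U)=0$.
\item[(b)] After bordering, $U$ is the product of a periodic banded permutation and finitely many periodic layers.
\item[(c)] After bordering, $U$ is a finite product of banded permutations and layers.
\end{enumerate}
In particular, (b) always holds if $d\le5$ or $d$ is odd. For each even $d\ge6$ there is a $U$ for which (c) fails.
\end{theorem}

\pf By regrouping the sites we may assume that $U$ has period one. If (a) holds, then $\nu(U^{(N)})=0$ for $N=2^d$ by Lemma \ref{block}. So $U^{(N)}\in\cF$. The conjugate of a layer by a banded permutation is again a layer, so the permutations can be collected on the left. This gives (b), which clearly implies (c).

Assume (c), with $d\ge6$ even. After appending $(\det U)^{-1}$ and bordering, we have $\det U=1$ and $U=F_1\cdots F_p$, where each $F_j$ is a layer or a banded permutation. We also have an elementary path $\eta_s=\prod_jE_\pm(sq_j)$ ending at $U\oplus I$. Put $D=\eta^-$, and let $n(D)\in\ZZ$ be the coefficient of $\xi_1\cdots\xi_d$ in $[D]$. We must show that $2^{d/2-2}$ divides $n(D)$. To this end we will build a periodic factorization which agrees with the given one near the origin.

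\medskip\noindent\emph{Step 1: a local formula.} Let $\chi_i$ be the projection on the period cells whose $i$th index is nonnegative. For any piecewise smooth loop $D$ of invertible periodic banded matrices,
\begin{equation}\label{trace}
n(D)=\kappa_d\int_0^1\sum_{\pi\in S_d}\operatorname{sgn}(\pi)\operatorname{Tr}\Big(D^{-1}\frac{dD}{ds}\prod_{i=1}^dD^{-1}[\chi_{\pi(i)},D]\Big)\,ds,
\end{equation}
where $\kappa_d$ depends only on $d$ and $[\cdot,\cdot]$ is the commutator. Indeed, by the formula for the odd Chern character, $n(D)$ is a fixed multiple of the integral of $\operatorname{tr}(D^{-1}\mathrm dD)^{d+1}$ over $\TT^d\times[0,1]$. On the lattice, integration over $\TT^d$ becomes the trace over one cell. Differentiation in $\theta_i$ becomes, up to a constant, the sum of the commutators with all translates of $\chi_i$. Each $i$ occurs once in each term. So the $d$ sums over translates turn the trace over one cell into the full trace. All sums converge because the entries of $D^{-1}$ decay exponentially.

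\medskip\noindent\emph{Step 2: transfer to a torus.} The torus $\RR^d/\ZZ^d$ with the point $(\frac12,\ldots,\frac12)$ removed admits a smooth immersion $f$ into $\RR^d$ \cite{Hir,Kir}. We regard $f$ as a periodic map. After composing with an affine map and making a $C^1$-small change, we may assume that $f(x)=x$ for $|x|<2r_0$, with $r_0>0$ small.

Let $X$ be $\RR^d$ minus the open balls of radius $1/10$ around the centers of the cells $n+[0,1)^d$. We call the concentric balls of radius $1/5$ the \emph{holes}. By compactness there is a $\delta>0$ such that $f$ is uniformly bi-Lipschitz on the balls of radius $\delta$ centered in $X$.

Let $N$ be a large integer. All bounds below are uniform in $N$ and $s$. As new sites we take the points $x\in X$ with $Nf(x)\in\ZZ^d$. There are $O(N^d)$ of them in each cell. For a bounded banded matrix $a$ on $\ZZ^d$, define a matrix on the new sites by
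$$\tilde a_{x,y}=a_{Nf(x),Nf(y)}\quad\text{if }|x-y|<\delta,\qquad \tilde a_{x,y}=0\quad\text{otherwise}.$$
This matrix is periodic and bounded, and its entries vanish unless $|x-y|=O(1/N)$. The map $a\mapsto\tilde a$ respects adjoints. It also respects products, except for entries at distance $O(1/N)$ from $\partial X$.

If $F_j$ is a layer, then so is $\tilde F_j$, apart from the blocks which are cut by $\partial X$. We replace what is left of each such block by $1$. If $F_j$ is a permutation, then so is $\tilde F_j$, apart from some zero rows and columns near $\partial X$. By periodicity, each cell has as many zero rows as zero columns, and we match them within that cell. Let $W$ be the product of the repaired matrices $\tilde F_1,\ldots,\tilde F_p$. Its symbol is factorable.

The path $\tilde\eta_s=\prod_jE_\pm(s\tilde q_j)$ is elementary. Consider the bounded $J$-unitary matrix
$$c=(W\oplus I)^{-1}\tilde\eta_1 .$$
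Since $\eta_1=F_1\cdots F_p\oplus I$, it differs from the identity only in entries which join two sites in the same hole. So its symbol is constant. Multiplying $W$ by a phase on one basis vector in each hole, we arrange that $\det W=\det c=1$. Write the polar decomposition of $c$ as $e^{P}e^{Q}$, using principal logarithms, and put $c_s=e^{sP}e^{sQ}$. This path also differs from the identity only inside the holes. It is bounded, and so are its inverse and its derivative.

The path $g_s=\tilde\eta_sc_s^{-1}$ lies in $\cP$ and ends at $W\oplus I$. By Proposition \ref{forms}(b) with $d=0$, the matrix $c$ is a product of constant elementary matrices. Hence $\psi$ of the path $c_s$ is an integer, which lies in $\Lambda$, and so $\psi(g)=0$. Since also $\nu(W)=0$, equation \eqref{nupsi} shows that the loop $D'=g^-$ has its class in $\Lambda$. Thus $2^{d/2-2}$ divides $n(D')$.

\medskip\noindent\emph{Step 3: $n(D')=n(D)$ for large $N$.} Measure the distance between new sites as $N$ times the length of the shortest path in $\RR^d$, not counting the parts inside the holes. For this distance, $D'$ has bounded bandwidth. Moreover $D'$, its inverse and its derivative are bounded. For a small fixed $\lambda>0$, the series
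\begin{equation}\label{neumann}
D'^{-1}=\lambda D'^*\sum_{l\ge0}(I-\lambda D'D'^*)^l
\end{equation}
converges geometrically. So the entries of $D'^{-1}$ decay exponentially with this distance.

Expand the trace in \eqref{trace} for $D'$ as a sum over cycles of $2d+2$ sites. A nonzero term passes within bounded distance of each of the $d$ coordinate hyperplanes. The holes lie in slabs of width $2/5$ around the half-integer values of each coordinate. Hence a site $x$ has distance at least $\frac37N|x_i|$ from the hyperplane $x_i=0$. If $r$ is the largest value of $|x|$ on a cycle, the corresponding term is therefore $O(e^{-\beta Nr})$, for a constant $\beta>0$. The number of cycles in a ball of radius $r$ is at most polynomial in $N$ and $r$. So the cycles which leave the ball $|x|<r_0$ contribute $o(1)$ as $N\to\infty$. The same holds for $D$ and the cycles which leave the ball of radius $Nr_0$ in $\ZZ^d$.

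On the ball $|x|<2r_0$, the map $x\mapsto Nx$ identifies the new sites with the old ones. In the ball $|x|<r_0$, the entries of $D'$ and its derivative therefore agree with those of $D$ and its derivative. By \eqref{neumann}, the entries of the inverses agree there up to an error which is exponentially small in $N$. Hence $n(D')-n(D)\to0$. Both numbers are integers, so they are equal for large $N$. This proves (a).\eop

\begin{remark}
\rm The proofs give no useful bound on the size of the border or on the number of layers, and the example in six variables comes from a chain rather than from a closed formula. Also, Theorem \ref{lattice} allows the factors to be non-periodic, but not the matrix $U$ itself. We leave open whether every banded unitary matrix on $\ZZ^d$ with $2\le d\le5$ satisfies (c).
\end{remark}

\end{document}
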